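\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gon}{gon}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}

\begin{document}

\title[Galois groups of all but finitely many fibers]{Galois groups of all but finitely many fibers: a polynomial index bound in Hilbert's irreducibility theorem and its applications}
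\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(t,X)$ be an irreducible polynomial of degree $n$ in $X$ over a number field $k$. The Galois group of $F(t_0,X)$ can be smaller than the generic one for infinitely many $t_0\in k$. We prove that, apart from finitely many $t_0$, its index is at most $n^C$, where $C$ is an absolute constant. For algebraic $t_0$ of degree at most $d$ over $k$, the bound is $n^{Cd^2}$. Nothing is assumed about the Galois group, the genus, or the degree in $t$. The proof bounds the degree of any subcover of a Galois closure in terms of $n$ and the gonality of the subcover. We give applications to the Hilbert--Siegel problem at algebraic points and to newly reducible iterates of rational functions.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $k$ be a number field, and let $F\in k(t)[X]$ be irreducible of degree $n\ge 2$, with Galois group $A\le S_n$ over $k(t)$. For $t_0\in\overline{k}$ outside a finite set, the group
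$$A_{t_0}:=\Gal\bigl(F(t_0,X)/k(t_0)\bigr)$$
is a subgroup of $A$, well defined up to conjugacy. By Hilbert's irreducibility theorem, $A_{t_0}=A$ for all $t_0\in k$ outside a thin set. This thin set is often infinite; for $F=f(X)-t$ it contains almost all of $f(k)$. A single fiber can be arbitrarily degenerate, so the natural question is which subgroups of $A$ occur as $A_{t_0}$ \emph{infinitely often}.

The Hilbert--Siegel problem is the case of this question in which $F=f(X)-t$ for a polynomial $f$, the values $t_0$ are integers, and only intransitive subgroups are considered. Over $\qq$ it was solved by K\"onig \cite{K26}, building on \cite{BKN26} and \cite{KN24}. In that solution, the covers parameterizing the reducible values have degree at most $2n$, although $|A|$ may be exponentially large in $n$. Other cases have been treated as well. M\"uller \cite{Mue02} proved finiteness results at integral values for several classes of groups. Monderer and Neftin \cite{MN} determined the subgroups occurring infinitely often when $A$ is alternating or symmetric of large degree; see also \cite{NZ} for indecomposable covers. Kadets and Neftin \cite{KaN} recently obtained finiteness results at algebraic points of bounded degree for particular kinds of covers.

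All of these results restrict the group or the cover. Our main result applies to every $F$, and shows that a subgroup which occurs infinitely often always has small index.

\begin{theorem}\label{thm:index}
There is an absolute constant $C$ with the following property. Let $k$ be a number field, let $F\in k(t)[X]$ be irreducible of degree $n\ge2$ with Galois group $A$, and let $d\ge 1$. Then
$$[A:A_{t_0}]\le n^{Cd^2}$$
for all but finitely many $t_0\in\overline{k}$ with $[k(t_0):k]\le d$. In particular, $[A:A_{t_0}]\le n^C$ for all but finitely many $t_0\in k$.
\end{theorem}

The bound is independent of $k$, of the degree of $F$ in $t$, and of the number and position of the branch points. To our knowledge, no polynomial bound was known for general $F$, even for $k=\qq$ and $t_0\in\zz$. For $d=1$ the theorem is sharp up to the value of $C$, since index $n(n-1)$ can occur infinitely often. It fails for reducible $F$. See Section \ref{sec:ex} for both examples.

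We deduce Theorem \ref{thm:index} from a geometric statement. The gonality $\gon(Y)$ of a complex curve $Y$ is the least degree of a nonconstant function on $Y$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a normal subgroup of a transitive permutation group of degree $n\ge 2$, and let $G$ act faithfully on a complex curve $Z$. Then every subgroup $D\le G$ satisfies
$$[G:D]\le n^{C\gamma^2},\qquad\text{where }\gamma=\gon(Z/D).$$
\end{theorem}

For example, if two nonlinear rational functions $f,g\in\cc(X)$ have the same Galois closure, then $\deg(g)\le\deg(f)^C$. By \cite[Proposition 2]{Fried73}, this applies to every minimally reducible pair of rational functions.

Lower bounds on gonality are also the basis of the open image theorems of Cadoret and Tamagawa \cite{CT} and of Ellenberg, Hall and Kowalski \cite{EHK}. The former concerns one fixed $\ell$-adic tower. The spectral method of the latter, combined with the diameter bound of Helfgott and Seress \cite{HS}, bounds $[G:D]/\gamma$ quasi-polynomially in $n$, with a constant depending on the base curve and the branch locus. Our argument is algebraic and uses no diameter bounds.

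Our first application concerns the factorization of $F(t_0,X)$. Here and below, logarithms are to base $2$.

\begin{corollary}\label{cor:support}
In the situation of Theorem \ref{thm:index}, suppose that $1\ne y\in A$ moves at most $s$ roots of $F$, and let $M$ be the normal closure of $y$ in $A$. Then for all but finitely many $t_0$ with $[k(t_0):k]\le d$, one of the following holds.
\begin{itemize}
\item[a)] $F(t_0,X)$ has an irreducible factor over $k(t_0)$ of degree at most $Csd^2\log n$.
\item[b)] Every orbit of $A_{t_0}$ on the roots is a union of $M$-orbits.
\end{itemize}
\end{corollary}

In Case b), the factorization is inherited from the proper subcover defined by the $M$-orbits. If $A$ is primitive, Case b) says that $F(t_0,X)$ is irreducible.

Our next application is to arithmetic dynamics. For $f\in k(X)$ of degree $\delta\ge2$, Theorem \ref{thm:index} says that the Galois group of the fiber of $f^{\circ m}$ over $a\in k$ has index at most $\delta^{Cm}$ in the generic group, for all but finitely many $a$. The order of the generic group is typically doubly exponential in $m$. Call $f^{\circ m}$ \emph{newly reducible} over $a\in\overline{k}$ if its fiber over $a$ is reducible over $k(a)$ while that of $f^{\circ(m-1)}$ is irreducible. For polynomials over $\qq$, it is shown in \cite{K26} that this happens for infinitely many integers $a$ only if $m\le 3$. We obtain a bound on $m$ for rational functions, over any number field and at points of any degree.

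\begin{corollary}\label{cor:iterates}
There is an absolute constant $C'$ with the following property. Let $f\in k(X)$ be indecomposable over $k$ and have a critical point with infinite forward orbit. If $m>C'\log(2d)$, then $f^{\circ m}$ is newly reducible over only finitely many $a$ with $[k(a):k]\le d$.
\end{corollary}

Finally, we extend the Hilbert--Siegel problem to all algebraic numbers of bounded degree, for compositions of polynomials with nonsolvable monodromy. Rational values of such compositions were treated in \cite{KN24}.

\begin{corollary}\label{cor:hs}
There is an absolute constant $C''$ with the following property. Let $f=f_1\circ\dots\circ f_r$, where each $f_i\in\qq[X]$ is indecomposable of degree at least $5$ and is not linearly related over $\cc$ to a power of $X$ or a Chebyshev polynomial. For all but finitely many algebraic numbers $a$ of degree at most $d$, the polynomial $f(X)-a$ is reducible over $\qq(a)$ if and only if $(f_1\circ\dots\circ f_j)(X)-a$ is reducible over $\qq(a)$ for some $j$ with
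$$\deg(f_1\circ\dots\circ f_{j-1})\le C''\log(2d).$$
\end{corollary}

By Capelli's lemma, this is equivalently a statement on the reducibility of $g(f(X))$ for monic irreducible $g\in\qq[X]$ of degree at most $d$.

\subsubsection*{Ideas of proof}
A suitable normal series of $G$ cuts the cover $Z/D\to Z/G$ into $O(\log n)$ \emph{layers}. The monodromy group of each layer has a transitive normal subgroup which is a power of a simple group $T$. By a theorem of Eberhard, Maini, Sabatini and Tracey \cite{EMST}, the minimal permutation degrees $\mu(T)$ have product at most $n^5$. It would thus suffice to bound the degree of each layer by a power of $\mu(T)$ depending only on $\gamma$.

For nonabelian $T$, we take a function of degree $\gamma$ and adjoin its conjugates one at a time, moving along a small conjugacy class. Castelnuovo's inequality bounds the genus of the resulting field from above, and Hurwitz's bound on automorphism groups bounds it from below. Fields generated by conjugates of a gonal function were used earlier in \cite{NS} and \cite{Poonen}; the point here is the order in which the conjugates are adjoined.

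For abelian $T$, the same method bounds each indecomposable step of a layer only by a power of $\gamma n$. We can afford this for the at most $\gamma-1$ steps at which the gonality drops. The remaining pieces are pulled back from rational functions, and we bound them by a fixed point argument in the style of \cite{GT} and \cite{Neu}.

The classification of finite simple groups is used through Theorem \ref{thm:emst} and Lemma \ref{lem:simple}. We do not compute $C$, and we do not know whether $n^{Cd^2}$ can be replaced by $(dn)^C$. The finite exceptional sets depend on $F$ and $d$, and are ineffective because they come from Faltings' theorem. Our results do not give the explicit list of exceptional pairs over number fields anticipated in \cite{K26}.

\section{Some prerequisites}

Curves are smooth, projective, connected, and defined over $\cc$ unless stated otherwise. The letter $c$ denotes an absolute constant which may change from one occurrence to the next. Constants implied by $\ll$ and $O(\cdot)$ are absolute.

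\subsection{Monodromy groups and layers}
A \emph{power} of a simple group $T$ is a direct product $T^u$ with $u\ge0$. Simple groups may be abelian.

\begin{definition}
A cover of curves is a \emph{$T$-layer} if its monodromy group has a transitive normal subgroup which is a power of the simple group $T$.
\end{definition}

If $T=C_p$, this normal subgroup is regular, so the monodromy group is an affine group over $\ff_p$ and the degree is a power of $p$.

Layers arise as follows. Let $D$ and $M'\le M$ be subgroups of a finite group acting on a curve $Z$. Suppose that $D$ normalizes $M$ and $M'$, that $M'\trianglelefteq M$, and that $M/M'$ is a power of $T$. Then
\begin{equation}\label{eq:layer}
Z/DM'\longrightarrow Z/DM\quad\text{is a $T$-layer.}
\end{equation}
Indeed, its monodromy group is induced by $DM$ on the cosets of $DM'$, where $M'$ acts trivially and $M$ acts transitively.

\subsection{Genus and gonality}
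We use Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti}: if a function field $\Phi$ is the compositum of subfields $\Phi_1,\Phi_2$ of indices $n_1,n_2$, then
\begin{equation}\label{eq:cs}
g(\Phi)\le n_1g(\Phi_1)+n_2g(\Phi_2)+(n_1-1)(n_2-1).
\end{equation}
A curve of genus $g\ge2$ has at most $84(g-1)$ automorphisms. A finite group of automorphisms of a curve of genus at most $1$ is $A_4$, $S_4$, $A_5$, or has a $2$-generated abelian normal subgroup with cyclic quotient. Such a group therefore has rank at most $3$ if it is elementary abelian, and order at most $60$ if it is a power of a nonabelian simple group.

The next lemma is essentially contained in \cite[Lemmas A.3, A.4]{JSX}. We include the proof.

\begin{lemma}\label{lem:norm}
Let $Y\to Y'$ be a cover of degree $N$. Then $\gon(Y')\le\gon(Y)$. If both gonalities equal $\gamma$, then the monodromy group of $Y\to Y'$ is, as a permutation group, a subgroup of index at most $\gamma$ in the monodromy group of a rational function of degree $N$.
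\end{lemma}
\begin{proof}
Let $\varphi\in\cc(Y)$ have degree $\gamma=\gon(Y)$, and let $P\in\cc(Y')[X]$ be its characteristic polynomial. By Gauss' lemma, the least common pole divisor of the coefficients of $P$ is the push-forward of the pole divisor of $\varphi$. The coefficients, including the leading coefficient $1$, therefore span a base point free linear system on $Y'$ of degree $\gamma$ and of some dimension $\rho\ge1$. Imposing vanishing at $\rho-1$ points shows that $\gon(Y')\le\gamma-\rho+1$.

If $\gon(Y')=\gamma$, then $\rho=1$. Thus $P=a(X)-w\,b(X)$, where $w\in\cc(Y')$ has degree $\gamma$ and $a,b\in\cc[X]$ satisfy $\deg(b)<\deg(a)=N$. No root of $P$ is constant, so $a$ and $b$ are coprime. Hence $P$ is irreducible over $\cc(w)$, and in particular separable, so $\varphi$ generates $\cc(Y)$ over $\cc(Y')$. The Galois group of $P$ over $\cc(Y')$ has index at most $[\cc(Y'):\cc(w)]=\gamma$ in its Galois group over $\cc(w)$, which is $\Mon(a/b)$.
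\end{proof}

\subsection{Simple groups}
For a finite simple group $T$, let $\mu(T)$ be the least index of a proper subgroup. Thus $\mu(C_p)=p$.

\begin{theorem}[{\cite[Theorem 1.8]{EMST}}]\label{thm:emst}
If $T_1,\dots,T_l$ are the composition factors, with multiplicity, of a primitive permutation group of degree $m\ge 2$, then $\prod_i\mu(T_i)<m^5$.
\end{theorem}

\begin{lemma}\label{lem:simple}
Every nonabelian finite simple group $T$ satisfies one of the following.
\begin{itemize}
\item[i)] $|\Aut(T)|\le\mu(T)^c$.
\item[ii)] $T$ has a subgroup $C_3\times C_3$, each element of which has at most $\mu(T)^c$ images under $\Aut(T)$.
\end{itemize}
In both cases, some element $x\ne1$ of $T$ has at most $\mu(T)^c$ images under $\Aut(T)$.
\end{lemma}
\begin{proof}
Finitely many groups may be ignored. For $T=A_m$ with $m\ge7$, two disjoint $3$-cycles generate a subgroup as in ii).

If $T$ is of Lie type of rank $l$ over $\ff_q$, then $\mu(T)\ge q^{l/c}$, $|T|\le q^{cl^2}$ and $|\Out(T)|\le q^{cl}$; see \cite[\S\S5.1--5.3]{KL}. This gives i) when $l$ is bounded. For large $l$, the group $T$ is classical. The corresponding matrix group contains a central product of two copies of $\SL_2(q)$, acting on a $4$-dimensional subspace of the natural module and trivially on a complement. This subgroup contains $C_3\times C_3$, which embeds in $T$. There are only $q^{O(l)}$ matrices $x$ with $\operatorname{rank}(x-1)\le4$, so ii) holds.
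\end{proof}

\section{Specializations: Proof of Theorem \ref{thm:index} assuming Theorem \ref{thm:main}}\label{sec:spec}

Let $\Omega$ be the splitting field of $F$ over $k(t)$, and let $k'$ be its field of constants. The geometric Galois group $G=\Gal(\Omega/k'(t))$ is normal in the transitive group $A$. Fix an embedding $k'\subset\cc$. Then $G$ acts faithfully on the curve $Z$ with function field $\Omega\cc$.

Call $D\le A$ \emph{$d$-frequent} if $A_{t_0}$ is conjugate to $D$ for infinitely many $t_0$ with $[k(t_0):k]\le d$. Since $A$ is finite, $A_{t_0}$ is $d$-frequent for all but finitely many such $t_0$.

\begin{lemma}\label{lem:frequent}
If $D$ is $d$-frequent, then $\gon(Z/(D\cap G))\le 2d$ and $[A:D]\le d\,[G:D\cap G]$.
\end{lemma}
\begin{proof}
For almost all $t_0$, the group $A_{t_0}$ is a decomposition group of $\Omega/k(t)$ at the place defined by $t_0$. If it is conjugate to $D$, then the fixed field $\Omega^D$ has a place above $t_0$ with residue field $k(t_0)$. Hence the constant field $k_D$ of $\Omega^D$ satisfies $[A:DG]=[k_D:k]\le d$. This gives the second inequality.

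Moreover, the curve over $k_D$ with function field $\Omega^D$ has infinitely many points of degree at most $d$. By Frey's consequence \cite{Frey} of Faltings' theorem on subvarieties of abelian varieties, such a curve has geometric gonality at most $2d$. Its base change to $\cc$ is $Z/(D\cap G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By Lemma \ref{lem:frequent} and Theorem \ref{thm:main}, a $d$-frequent subgroup has index at most $d\,n^{4Cd^2}\le n^{(4C+1)d^2}$.
\end{proof}

\section{Reducible fibers and newly reducible iterates: Deriving the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:support}]
Let $D=A_{t_0}$ have index at most $n^{Cd^2}$, and suppose that b) fails. Then some conjugate $y'$ of $y$ maps a point $x$ of a $D$-orbit $\Sigma$ to a point $x'$ of another $D$-orbit $\Sigma'$. Put $\sigma=\min(|\Sigma|,|\Sigma'|)$.

We choose $D$-conjugates $(y_l,x_l,x_l')$ of the triple $(y',x,x')$ successively, such that $y_i$ fixes $x_l$ and $x_l'$ whenever $i<l$. For uniformly random $g\in D$, the points $gx$ and $gx'$ are uniformly distributed on $\Sigma$ and $\Sigma'$. So the probability that one of them is moved by one of $y_1,\dots,y_{l-1}$ is at most $(l-1)s/\sigma$. We can therefore choose $j\ge\sigma/s$ such triples.

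The $2^j$ sets $y_j^{\epsilon_j}\cdots y_1^{\epsilon_1}\Sigma$, with $\epsilon_i\in\{0,1\}$, are distinct. To see this, take two exponent vectors, let $l$ be the largest index at which they differ, and cancel the common factors on the left. We must compare $y_lg\Sigma$ with $g'\Sigma$, where $g$ and $g'$ fix both $x_l$ and $x_l'$. The first set contains $x_l'$ and the second does not.

Since $D$ stabilizes $\Sigma$, it follows that $2^{\sigma/s}\le[A:D]\le n^{Cd^2}$. This is a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iterates}]
Let $\delta=\deg(f)$, let $m\ge3$, and let $B_m$ be the set of branch points of $f^{\circ m}$. Then $B_m=B_1\cup f(B_{m-1})\supseteq B_{m-1}$. If $B_m=B_{m-1}$, these sets would be constant from then on, and every critical orbit would be finite. So there is a point $b\in B_m\setminus B_{m-1}$.

Let $A=\Mon_k(f^{\circ m})$, and let $y\in A$ generate an inertia group at $b$. The decomposition $f^{\circ m}=f^{\circ(m-1)}\circ f$ splits the roots into $\delta^{m-1}$ blocks of size $\delta$, and $y$ preserves each block. The nontrivial cycles of $y$ correspond to critical points of $f$. By Riemann--Hurwitz, $y$ moves at most $4\delta$ roots. The normal closure $M$ of $y$ induces on each block a nontrivial normal subgroup of the primitive group $\Mon_k(f)$. Hence the $M$-orbits are exactly the blocks.

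If $f^{\circ m}$ is newly reducible over $a$, then $A_a$ is transitive on the blocks and intransitive on the roots. Each of its orbits then has at least $\delta^{m-1}$ elements, and none is a union of blocks. If this happens for infinitely many $a$ of degree at most $d$, then Corollary \ref{cor:support} gives
$$\delta^{m-1}\le 4C\delta d^2m\log\delta.$$
Thus $2^{m-3}\le 4Cd^2m$, and so $m\ll\log(2d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hs}]
Reducibility passes from a left-factor to $f$, which gives one implication. For the other, fix $j\ge 2$ and put $h=f_1\circ\dots\circ f_{j-1}$ and $e=\deg(h)$. Suppose that for infinitely many $a$ of degree at most $d$, the polynomial $h(X)-a$ is irreducible over $\qq(a)$ and $h(f_j(X))-a$ is reducible. It suffices to show that $e\ll\log(2d)$.

The group $A=\Mon_\qq(h\circ f_j)$ has a $d$-frequent subgroup $D$ which is intransitive on the roots, but transitive on the $e$ blocks given by $h$. An orbit $\Sigma$ of $D$ meets every block in a proper nonempty subset.

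The socle $T$ of $\Mon_\qq(f_j)$ is a transitive nonabelian simple group. By \cite[Corollary 4.5]{KNR}, $A$ contains the normal subgroup $U=T^e$, with one factor acting on each block. The $U$-orbit of $\Sigma$ has at least $\mu(T)^e$ elements, so $[U:U\cap D]\ge\mu(T)^e$.

Use the notation of Section \ref{sec:spec}. Expanding the roots at $t=\infty$ shows that $k'$ is contained in a cyclotomic field. So $A/G$ is abelian and $U\le G$. By \eqref{eq:layer}, the cover $Z/(D\cap G)\to Z/(D\cap G)U$ is a $T$-layer, of degree $[U:U\cap D]$. Lemma \ref{lem:frequent} and Proposition \ref{prop:nonab} below give $\mu(T)^e\le(2d\,\mu(T))^c$. Hence $e\ll\log(2d)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preparatory results}
We first construct the normal series which defines the layers.

\begin{lemma}\label{lem:series}
Let $A\le S_n$ be transitive. There are normal subgroups $A=L_0\ge\dots\ge L_r=1$ of $A$ and simple groups $T_1,\dots,T_r$ such that:
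\begin{itemize}
\item[a)] $L_{i-1}/L_i$ is a power of $T_i$, and $\prod_i\mu(T_i)\le n^5$.
\item[b)] If $T_i=C_p$, then the $A$-module $L_{i-1}/L_i$ is a subquotient of a permutation module $\ff_p[\Lambda]$ with $|\Lambda|\le n^5$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a maximal chain of block systems, beginning with a single block and ending with the partition into points. Let $K_j$ be the kernel of the action on the $j$-th system. For a block $b$ of the $(j-1)$-st system, the stabilizer of $b$ induces a primitive group $P_b$ on the $m_j$ blocks of the $j$-th system inside $b$. Here $\prod_j m_j=n$.

Fix a chief series of one $P_b$ and transport it to the others by $A$. This is unambiguous, because its terms are normal in $P_b$. For each term, take the elements of $K_{j-1}$ whose action on every $b$ lies in that term. This refines $K_{j-1}\ge K_j$ by normal subgroups of $A$.

A factor of the refinement embeds $A$-equivariantly in $\prod_bU_b$, where $U_b$ is the corresponding chief factor of $P_b$, a power of a simple group $T$. The image of the factor in $U_b$ is $P_b$-invariant. So the factor is either trivial or projects onto every $U_b$. In both cases it is a power of $T$. Now a) follows by applying Theorem \ref{thm:emst} for each $j$.

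If $T=C_p$, then $|U_b|\le m_j^5$ by the same theorem. The module $\prod_bU_b$ is a quotient of the permutation module on the disjoint union $\Lambda$ of the sets $U_b$. Since $|\Lambda|\le m_1\cdots m_{j-1}m_j^5\le n^5$, this proves b).
\end{proof}

Suppose that $H$ is a quotient of a transitive group of degree at most $\nu$. The series of Lemma \ref{lem:series} maps to a normal series of $H$. A cyclic normal subgroup of a power of $T_i$ has order at most $\mu(T_i)$. Hence
\begin{equation}\label{eq:small}
|B|\le\nu^5\quad\text{and}\quad\mu(T)\le\nu^5
\end{equation}
for every cyclic normal subgroup $B$ and every composition factor $T$ of $H$.

\begin{lemma}\label{lem:orbit}
Let $H\le\GL(W)$ be irreducible, where $W=\ff_p^\ell$ has order $N$. Suppose that $H$ is a quotient of a transitive group of degree at most $\nu$, where $\nu\ge2$. Then $H$ has an orbit on $W\setminus\{0\}$ of length at most $\nu^cN^{3/4}$.
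\end{lemma}
\begin{proof}
Constant factors can be absorbed into $\nu^c$. It suffices to bound either $|H|$ or the size of some $H$-invariant set containing a nonzero vector.

\emph{Step 1: normal subgroups.} Let $R\trianglelefteq H$. If $W$ has $j\ge2$ homogeneous components as an $R$-module, their union is invariant and has at most $jN^{1/j}\le\ell N^{1/2}\ll N^{3/4}$ elements.

Otherwise $W\cong S^b$ for an irreducible $R$-module $S$. Let $\End_R(S)=\ff_q$ and $|S|=q^a$, so that $N=q^{ab}$. There are $(q^b-1)/(q-1)$ irreducible $R$-submodules of $W$. Their union is $H$-invariant and has at most $2q^{a+b-1}$ elements. If $a,b\ge2$, this is at most $2N^{3/4}$. If $a=1$, then $R$ is cyclic, and if $b=1$, then $R$ is irreducible.

An irreducible abelian group is cyclic. We may therefore assume that every abelian normal subgroup of $H$ is cyclic, and that every nonabelian one is irreducible.

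\emph{Step 2: a bound for $|H|$.} Let $B$ be maximal among the abelian normal subgroups. If $C_H(B)=B$, then $|H|\le|B|^2\le\nu^{10}$ by \eqref{eq:small}. Otherwise, choose a minimal normal subgroup $E/B$ of $H/B$ inside $C_H(B)/B$. Then $E$ is nonabelian, hence irreducible.

The group $C_H(E)$ lies in the field $\End_E(W)$. It is thus an abelian normal subgroup containing $B$, and so it equals $B$. In particular, $B$ is the center of $E$. An automorphism of $E$ which is trivial on both $B$ and $E/B$ is given by a homomorphism $E/B\to B$. Therefore
\begin{equation}\label{eq:order}
|H|\le|B|^2\cdot|\Hom(E/B,B)|\cdot|\Aut(E/B)|.
\end{equation}

\emph{Step 3: $E/B$ abelian.} Let $\ff$ be the field generated by $B$ in $\End_E(W)$. Representatives of the cosets of $B$ in $E$ are eigenvectors for the conjugation action of $E$ on $\End_{\ff}(W)$. Their characters $E\to B\le\ff^\times$ are distinct, because $B$ is the center of $E$. So they are linearly independent, and $[E:B]\le\ell^2$. Now \eqref{eq:order} gives
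$$|H|\le\nu^{10}\,\ell^{2}\,\ell^{4\log\ell}\ll\nu^{10}N^{3/4}.$$

\emph{Step 4: $E/B=T^u$ with $T$ nonabelian simple.} Here $\mu(T)\le\nu^5$. Also $u\le\nu^2$, since $2^u\le|H|\le\nu!$. If $u=1$ and $T$ satisfies Lemma \ref{lem:simple}i), then \eqref{eq:order} gives $|H|\le\nu^c$.

In the remaining cases, $E/B$ has a subgroup $C_\pi\times C_\pi$, with $\pi$ an odd prime, each element of which has at most $\nu^c$ images under $\Aut(T^u)$. Indeed, if $T$ satisfies Lemma \ref{lem:simple}ii), take that subgroup in one factor. If $T$ satisfies i) and $u\ge2$, take subgroups of the same odd prime order in two factors.

The preimage of this subgroup in $E$ has a noncyclic Sylow $\pi$-subgroup. As $\pi$ is odd, the preimage contains a copy of $C_\pi\times C_\pi$. That group cannot act freely on $W\setminus\{0\}$, so one of its elements $x\ne1$ fixes a nonzero vector. This element has at most $|B|\nu^c$ conjugates in $H$.

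The kernel and the image of $x-1$ are both nonzero, and one of them has at most $N^{1/2}$ elements. The union of the $H$-translates of that subspace has at most $|B|\nu^cN^{1/2}$ elements. This completes the proof.
\end{proof}

\subsection{Conjugates of a function of small degree}
The following inequality is our main geometric tool.

\begin{proposition}\label{prop:conj}
Let a finite group $\Gamma$ act faithfully on a curve $Z$, let $D\le\Gamma$, and let $\varphi$ be a function of degree $\gamma\ge1$ on $Z/D$. Suppose that $\Gamma$ is generated by $D$ and a set $S$ such that
$$[D:D\cap sDs^{-1}]\le v\quad\text{for all }s\in S.$$
Let $\Phi\subseteq\cc(Z)$ be the field generated by the $\Gamma$-conjugates of $\varphi$. If $\Phi$ has genus at least $2$, then
$$[\Gamma:D]\le84\,\gamma^2v\log(\gamma|D|).$$
\end{proposition}
\begin{proof}
Join the cosets $gD$ and $gsD$ for all $g\in\Gamma$ and $s\in S$. This defines a connected graph on $\Gamma/D$. Enumerate the cosets as $g_0D,g_1D,\dots$ so that each, except the first, is adjacent to an earlier one. Put
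$$\varphi_j=g_j\varphi,\qquad\Phi_j=\cc(\varphi_0,\dots,\varphi_j),\qquad r_j=[\Phi_j:\Phi_{j-1}].$$
Each field $\cc(\varphi_j)$ has index $\Delta:=\gamma|D|$ in $\cc(Z)$.

Let $g_jD$ be adjacent to $g_iD$ with $i<j$. Both $\varphi_i$ and $\varphi_j$ are fixed by $g_iDg_i^{-1}\cap g_jDg_j^{-1}$, which has index at most $v$ in $g_iDg_i^{-1}$. Hence
$$r_j\le[\cc(\varphi_i,\varphi_j):\cc(\varphi_i)]\le\gamma v.$$
Moreover $\prod_jr_j\le\Delta$, so at most $\log\Delta$ of the $r_j$ exceed $1$.

Set $a_j=[\cc(Z):\Phi_j]\,g(\Phi_j)$, so that $a_0=0$. Apply \eqref{eq:cs} to the subfields $\Phi_{j-1}$ and $\cc(\varphi_j)$ of $\Phi_j$, and multiply by $[\cc(Z):\Phi_j]$. This gives $a_j\le a_{j-1}+(r_j-1)\Delta$. Summing over $j$,
$$[\cc(Z):\Phi]\,g(\Phi)\le\gamma v\,\Delta\log\Delta.$$

Finally, $\Gamma$ acts on $\Phi$. The kernel of this action has order at most $[\cc(Z):\Phi]$, and the image has order at most $84g(\Phi)$. So $|\Gamma|\le84\gamma v\,\Delta\log\Delta$. Divide by $|D|$.
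\end{proof}

In the next two proofs, $Z$ is the Galois closure of the given cover $Y\to Y'$, with group $\Gamma$ and point stabilizer $D$. We take $\varphi\in\cc(Y)$ of degree $\gon(Y)$, and define $\Phi$ as above.

\begin{proposition}\label{prop:nonab}
Let $Y\to Y'$ be a $T$-layer of degree $N$, with $T$ nonabelian and $\gon(Y)\le\gamma$. Then $N\le(\gamma\mu(T))^c$.
\end{proposition}
\begin{proof}
Assume $N>1$, and write $\mu=\mu(T)$. Let $U=T^u$ be the transitive normal subgroup, so that $\Gamma=UD$.

If $g(\Phi)\le1$, then $U$ acts on $\Phi$ through a group of order at most $60$. So the stabilizer of $\varphi$ has index at most $60$ in $\Gamma$. It contains $D$ with index at most $\gamma$, whence $N\le60\gamma$. We may thus assume $g(\Phi)\ge2$.

Choose a minimal set of factors of $U$ whose product is transitive. Multiplying $U\cap D$ by these factors one at a time gives a strictly increasing chain of subgroups, so there are at most $\log N$ of them. The product of the other factors centralizes a transitive group and is therefore semiregular. Hence $u\le2\log N$.

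Likewise $|C_\Gamma(U)|\le N$, and $\Gamma/C_\Gamma(U)$ embeds in $\Aut(T)\wr S_u$. Since $\log|\Aut(T)|\le(\log|T|)^2\le\mu^4$, we get $\log|\Gamma|\ll\mu^4(\log N)^2$.

Take $x\in T$ as in the last sentence of Lemma \ref{lem:simple}, and let $S$ consist of the images of $x$ under $\Aut(T)$ in each of the $u$ factors. Then $S$ generates $U$ and is invariant under conjugation by $\Gamma$. For $s\in S$,
$$[D:D\cap sDs^{-1}]\le[D:C_D(s)]\le|S|\le u\mu^c.$$
Proposition \ref{prop:conj} gives $N\ll\gamma^3\mu^c(\log N)^3$. The assertion follows, since $(\log N)^3\ll N^{1/2}$ and $\mu\ge5$.
\end{proof}

\begin{proposition}\label{prop:irred}
Let $Y\to Y'$ have degree $N$ and affine monodromy group $W\rtimes H$, with $W$, $H$ and $\nu$ as in Lemma \ref{lem:orbit}. If $\gon(Y)\le\gamma$, then $N\le(\gamma\nu p)^c$.
\end{proposition}
\begin{proof}
Here $D=H$. Suppose first that $g(\Phi)\le1$. By irreducibility, $W$ acts on $\Phi$ either faithfully or trivially. In the first case $N\le p^3$. In the second case $\varphi\in\cc(Y')$, so $N\le\gamma$.

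Now let $g(\Phi)\ge2$. By Lemma \ref{lem:orbit}, some $0\ne w\in W$ has an $H$-orbit of length $v\le\nu^cN^{3/4}$. Then $H$ and $w$ generate $\Gamma$, and $[H:H\cap wHw^{-1}]\le v$. Since $\log|H|\le(\log N)^2$, Proposition \ref{prop:conj} gives $N^{1/4}\ll\gamma^3\nu^c(\log N)^2$. This implies the assertion.
\end{proof}

\subsection{Abelian layers of constant gonality}
For primitive monodromy groups, the next lemma goes back to \cite{GT} and \cite{Neu}. We need it without that assumption.

\begin{lemma}\label{lem:genus0}
There is an absolute constant $\ell_0$ such that every $C_p$-layer between curves of genus $0$ has degree at most $p^{\ell_0}$.
\end{lemma}
\begin{proof}
Suppose not, and take a sequence of such layers of degrees $N=p^\ell$ with $\ell\to\infty$. The prime $p$ may vary. Identify the fiber with $V=\ff_p^\ell$, so that the monodromy group $\Gamma$ consists of affine maps.

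For $g\in\Gamma$, let $\rho(g)$ be the dimension of the span of the displacements $gx-x$, $x\in V$. The function $\rho$ is invariant under conjugation and inversion, is positive for $g\ne1$, and satisfies $\rho(gh)\le\rho(g)+\rho(h)$. Moreover, $g$ fixes at most $2^{-\rho(g)}N$ points.

Let $z(g)$ be the number of cycles of $g$ divided by $N$. This is the average, over $x\in V$, of the reciprocal of the length of the cycle through $x$. Let $g_1,\dots,g_s\ne1$ be branch cycles of the cover. They generate $\Gamma$ and have product $1$, and Riemann--Hurwitz gives
\begin{equation}\label{eq:rh}
\sum_{i=1}^s\bigl(1-z(g_i)\bigr)<2.
\end{equation}
Each $g_i$ fixes at most half of the points, so $z(g_i)\le3/4$ and $s\le7$.

Passing to a subsequence, we may assume that $s$ is constant and that, for all $i$ and $j$, the number $\rho(g_i^j)$ is eventually constant or tends to infinity. The integers $j$ for which $\rho(g_i^j)$ stays bounded form a subgroup of $\zz$. Let $m_i$ be its positive generator, and put $m_i=\infty$ if the subgroup is trivial.

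For each fixed $j\ge 1$ outside this subgroup, the proportion of points lying in $j$-cycles of $g_i$ tends to $0$. Hence $\limsup z(g_i)\le1/m_i$. Suppose that $m_i$ is finite and that eventually $g_i^{m_i}\ne1$. Then at most half of the points lie in $m_i$-cycles, and the bound improves to $3/(4m_i)$. So \eqref{eq:rh} implies
$$\sum_i(1-1/m_i)\le2,$$
and equality forces $g_i^{m_i}=1$ eventually, for every finite $m_i$. Consider the group
$$\Pi=\langle x_1,\dots,x_s\mid x_1\cdots x_s=1,\ x_i^{m_i}=1\text{ for }m_i<\infty\rangle.$$

If equality holds, then $\Gamma$ is eventually a quotient of $\Pi$, and up to order the $m_i$ are
$$(\infty,\infty),\ (2,2,\infty),\ (2,2,2,2),\ (3,3,3),\ (2,4,4)\ \text{or}\ (2,3,6).$$
In each case, $\Pi$ has a normal subgroup $\zz$ or $\zz^2$ with cyclic quotient. Every subgroup of $\Gamma$ is then generated by three elements. So $\ell\le3$, a contradiction.

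If the inequality is strict, then $\Pi$ is a finite cyclic, dihedral or polyhedral group. The kernel of the map from the free group on $x_1,\dots,x_s$ to $\Pi$ is therefore generated by finitely many words. Each of them is a product of conjugates of the defining relators and their inverses. Substituting $g_i$ for $x_i$ in these words gives generators of a subgroup $\Gamma_0\le\Gamma$ of index at most $|\Pi|$. The number of these generators and their $\rho$-values are bounded along the sequence.

Their displacements thus span a subspace $V_0$ of bounded dimension, and every $\Gamma_0$-orbit lies in a coset of $V_0$. As $\Gamma$ is transitive, $p^\ell\le|\Pi|\cdot|V_0|$. So $\ell$ is bounded, again a contradiction.
\end{proof}

\begin{proposition}\label{prop:const}
A $C_p$-layer $Y\to Y'$ with $\gon(Y)=\gon(Y')\le\gamma$ has degree at most $p^{c\gamma}$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the monodromy group, with regular normal subgroup $V=\ff_p^\ell$. By Lemma \ref{lem:norm}, $\Gamma$ has index at most $\gamma$ in the monodromy group $\widetilde\Gamma$ of a rational function of degree $p^\ell$.

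Let $\Gamma_0$ be the core of $\Gamma$ in $\widetilde\Gamma$, and put $V_0=V\cap\Gamma_0$. Then $V/V_0$ embeds in $S_\gamma$, so $|V_0|\ge p^{\ell-\gamma}$. Since $\Gamma$ normalizes $V_0$, there are at most $\gamma$ conjugates of $V_0$ in $\widetilde\Gamma$. Each is an elementary abelian normal subgroup of $\Gamma_0$. Their product $P$ is normal in $\widetilde\Gamma$, and it is nilpotent of class at most $\gamma$ by Fitting's theorem. As $P$ is generated by elements of order $p$, the factors of its lower central series are elementary abelian.

Apply \eqref{eq:layer} to this series and a point stabilizer in $\widetilde\Gamma$. We obtain at most $\gamma$ consecutive $C_p$-layers between curves of genus $0$, and the product of their degrees is the length of a $P$-orbit. By Lemma \ref{lem:genus0}, this length is at most $p^{\ell_0\gamma}$. But $V_0\le P$ is semiregular. Hence $\ell-\gamma\le\ell_0\gamma$.
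\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G\trianglelefteq A\le S_n$ with $A$ transitive. Take the series $(L_i)$ of Lemma \ref{lem:series}, and put $G_i=G\cap L_i$ and $\mu_i=\mu(T_i)$. Since $\prod_i\mu_i\le n^5$, we have $r\le5\log n$. The group $G_{i-1}/G_i$ embeds as a normal subgroup of $L_{i-1}/L_i$, so it is a power of $T_i$. By \eqref{eq:layer}, in the tower
$$Z/D=Z/DG_r\longrightarrow Z/DG_{r-1}\longrightarrow\dots\longrightarrow Z/DG_0=Z/G$$
the cover $Z/DG_i\to Z/DG_{i-1}$ is a $T_i$-layer. The product of the degrees of these layers is $[G:D]$.

We refine each abelian layer into \emph{steps}, using a composition series of the $D$-module $G_{i-1}/G_i$. By \eqref{eq:layer}, any run of consecutive steps within the $i$-th layer is again a $T_i$-layer.

A step corresponding to the composition factor $W$ either has degree $1$ or has monodromy group $W\rtimes H$, where $H$ is the image of $D$ in $\GL(W)$. By Lemma \ref{lem:series}b), $W$ is a composition factor of a permutation module $\ff_p[\Lambda]$ with $|\Lambda|\le n^5$. It is then a composition factor of $\ff_p[\Lambda']$ for a single $D$-orbit $\Lambda'\subseteq\Lambda$. So $H$ is a quotient of the transitive group induced by $D$ on $\Lambda'$, and Proposition \ref{prop:irred} applies with $\nu=n^5$.

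By Lemma \ref{lem:norm}, the gonality does not increase as we go down the refined tower. It is therefore at most $\gamma$ throughout, and it drops at most $\gamma-1$ times. We split $[G:D]$ into three factors.

\emph{1) Nonabelian layers.} By Proposition \ref{prop:nonab}, their degrees have product at most
$$\prod_i(\gamma\mu_i)^c\le\gamma^{5c\log n}\,n^{5c}=n^{5c(1+\log\gamma)}.$$

\emph{2) Abelian steps at which the gonality drops.} There are fewer than $\gamma$ of them. By Proposition \ref{prop:irred}, each has degree at most $(\gamma n)^c$. As $\gamma\le n^\gamma$, their degrees have product at most $n^{2c\gamma^2}$.

\emph{3) The remaining abelian steps.} In each abelian layer, these form at most $\gamma$ runs of constant gonality. By Proposition \ref{prop:const}, a run in the $i$-th layer has degree at most $\mu_i^{c\gamma}$. Their degrees thus have product at most $\prod_i\mu_i^{c\gamma^2}\le n^{5c\gamma^2}$.

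Multiplying the three bounds gives $[G:D]\le n^{C\gamma^2}$.
\end{proof}

\section{Explicit examples}\label{sec:ex}

We close with three standard examples over $\qq$ which show the limits of Theorem \ref{thm:index}.

\begin{example}[The exponent is at least $2$]
Let $f=X^{n-1}(X-1)$ with $n\ge3$, and let $F=f(X)-t$. The inertia groups are generated by an $n$-cycle, an $(n-1)$-cycle and a transposition, so $A=S_n$. For $u\in\qq\setminus\{0,\pm1\}$, put
$$x=\frac{u^{n-1}-1}{u^n-1}.$$
Then $f(x)=f(ux)$, so $F(f(x),X)$ has two distinct rational roots. Hence $[A:A_{t_0}]\ge n(n-1)$ for infinitely many $t_0\in\qq$. We do not know whether $O(n^2)$ is the true bound for $d=1$.
\end{example}

\begin{example}[Irreducibility is needed]
Let $F=\prod_{p\le x}(X^p-t)$, the product being over primes. Put $n=\sum_{p\le x}p$ and $m=\prod_{p\le x}p$. The splitting field of $F$ over $\qq(t)$ is $\qq(\zeta_m,t^{1/m})$. If $t_0$ is a nonzero $m$-th power, then $F(t_0,X)$ has splitting field $\qq(\zeta_m)$. So the index equals $m$ infinitely often. By the prime number theorem, $m$ grows faster than any power of $n$.
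\end{example}

\begin{example}[The finite exceptional set is needed]
Among the monic polynomials of degree $n$, those with $n$ distinct rational roots are Zariski dense. Those with $n-1$ distinct finite critical values form a nonempty open set, and they have monodromy group $S_n$. If $f$ has both properties and $F=f(X)-t$, then $[A:A_0]=n!$.
\end{example}

\end{document}
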